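\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ae}{A_{\rm even}}
\newcommand{\Ao}{A_{\rm odd}}

\begin{document}

\begin{center}
{\Large\bf Banach Algebras which are $m$-Weakly Amenable\\[1mm]
but not $(m+2)$-Weakly Amenable}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Banach algebra $A$ is $m$-weakly amenable if all bounded derivations from
$A$ into its $m$th dual $A^{(m)}$ are inner. Using iterated James type
spaces, we show that there is no $m$ for which this implies $(m+2)$-weak
amenability. This settles a question of Dales, Ghahramani and Gr{\o}nb{\ae}k.
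We also determine all sequences of integers of the form
$(\dim H^1(A,A^{(m)}))_{m\geq1}$.
\end{abstract}

\section{Introduction}

A Banach algebra $A$ is called {\em $m$-weakly amenable}, where $m\geq1$, if
every bounded derivation from $A$ into its $m$th dual is inner. The case
$m=1$ is weak amenability, which goes back to Bade, Curtis and Dales
\cite{BCD}. The general notion is due to Dales, Ghahramani and
Gr{\o}nb{\ae}k \cite{DGG}. They proved that $(m+2)$-weak amenability implies
$m$-weak amenability, and left the converse open.

\medskip
\noindent{\em Question}: Must an $m$-weakly amenable Banach algebra be
$(m+2)$-weakly amenable? In particular, does $2$-weak amenability imply
$4$-weak amenability?
\medskip

For $m=1$ the answer is yes for commutative algebras \cite{BCD}, and no in
general, by an example of Zhang \cite{Z}. Special classes of algebras have
been studied further, for instance in \cite{FM,MY}, but we know of no earlier
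answer for any $m\geq2$.

We show that the answer is negative for every $m$. For even $m$, the examples
are commutative and semisimple (Theorem \ref{comm}). For $m=2$, the example is
also quasi-reflexive of order $1$. In the last section we prove that the
implication found in \cite{DGG} is the only relation among these properties
(Corollary \ref{sets}). This comes from a complete description of the
sequences of integers $h_m=\dim H^1(A,A^{(m)})$. They are exactly those given
by
\[ h_{2k+1}=\sum_{j=0}^k\binom kj\alpha_j,\qquad
   h_{2k+2}=\sum_{j=0}^k\binom kj\beta_j\qquad(k\geq0), \]
where the $\alpha_j$ and $\beta_j$ are arbitrary non-negative integers
(Theorem \ref{main}).

We use James type spaces, as in Leung's paper \cite{Le} on Property (w), the weak
compactness of all operators from a space into its dual. In the James type
spaces $J$ used there, blocks whose coefficients sum to zero inherit the upper
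estimates of the underlying basis. The whole failure of reflexivity is carried
by a single vector of $J''/J$, and so maps into the duals can be analyzed
directly. We treat this vector as a one-dimensional module. It is annihilated
by the algebra $J$, which makes it a possible value for a point derivation,
and it occurs as a submodule of $J^{(m)}$ only from $m=3$ on. By iterating the
construction, we postpone its appearance as long as we wish. The iteration
uses Bellenot's $J$-sums \cite{B}, which descend from the
James--Lindenstrauss construction \cite{Li}. Module extensions and triangular
algebras, which we use in Section 4, were applied to $m$-weak amenability in
\cite{Z} and \cite{FM}.

All spaces are complex. The dual of $E$ is $E'$, and its $m$th dual is
$E^{(m)}$. As in \cite{DJL}, we put $RE=E''/E$, $R^0E=E$ and
$R^{j+1}E=R(R^jE)$. The product of a Banach algebra is only required to be
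bounded, since an equivalent norm then makes it contractive. The unitization
of $A$ is $A^\#$. If $N$ is a Banach $A$-bimodule, then $N'$ is one under
$\langle a\phi b,\xi\rangle=\langle\phi,b\xi a\rangle$. Hence so are all the
spaces $N^{(m)}$ and $R^jN$. We call $N$ {\em symmetric} if $a\xi=\xi a$ for
all $a$ and $\xi$; this property passes to duals. A {\em derivation} is a
bounded linear map $D:A\to N$ with $D(ab)=a\,Db+(Da)b$. It is {\em inner} if
$Da=\eta a-a\eta$ for some $\eta\in N$. The vector space of derivations modulo
inner derivations is $H^1(A,N)$. Finally, $\binom kj=0$ when $j>k$.

\section{James type modules}

Fix $1<p<\infty$. Let $E$ be a Banach space, and let
$E_1\subseteq E_2\subseteq\ldots$ be finite-dimensional subspaces with dense
union. For a sequence $x=(x_i)_{i\geq1}$ with $x_i\in E_i$, put $x_0=0$ and
\[ v(x)=\sup\biggl\{\biggl(\sum_{s=1}^l\|x_{i(s)}-x_{i(s-1)}\|^p\biggr)^{1/p}
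 : l\in\N,\ 0\leq i(0)<\ldots<i(l)\biggr\}. \]
Let $V(E)$ be the Banach space of all such sequences with $v(x)<\infty$,
normed by $\|x\|=2v(x)$. Note that $\|x_i\|\leq v(x)$.

Write $v_k(x)$ for the same supremum taken subject to $i(0)>k$. If
$x\in V(E)$, then $v_k(x)\to0$. Otherwise we could string together
arbitrarily many successive families of indices, each contributing a fixed
amount to $v(x)^p$. In particular, $Lx=\lim_ix_i$ exists. Let $J(E)$ be the
kernel of $L:V(E)\to E$. The truncations $P_kx=(x_1,\ldots,x_k,0,0,\ldots)$
satisfy
\[ v(P_kx)^p\leq2v(x)^p,\qquad
   v(x-P_kx)^p\leq v_k(x)^p+\sup_{i>k}\|x_i\|^p. \]
So $\|P_k\|\leq2$, and $P_kx\to x$ for every $x\in J(E)$.

When $E=E_i=\C$, we write simply $J$ and $V$. Let $u_r$ be the indicator
function of $\{1,\ldots,r\}$. Then $(u_r)$ is a bounded sequence spanning a
dense subspace of $J$. Up to an equivalent norm, $J$ is the complexification
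of the space $J(e_i)$ of \cite{BHO,Le}, with $(e_i)$ the unit vector basis of
$\ell^p$. Successive blocks of $(u_r)$ whose coefficients sum to zero are
sequences with successive supports. Thus our first lemma is a vector-valued
form of \cite[Lemma 1]{Le}. The second is a case of Bellenot's theorem
\cite{B}, and we include its proof.

\begin{lem}\label{blocks}
If $y_1,\ldots,y_l\in J(E)$ have successive finite supports, then
\[ \biggl\|\sum_{s=1}^ly_s\biggr\|^p\leq(1+2^p)\sum_{s=1}^l\|y_s\|^p. \]
\end{lem}

\begin{pf}
Divide $\{0,1,2,\ldots\}$ into consecutive intervals $F_1,\ldots,F_l$ with
$y_s$ supported in $F_s$. Consider one of the sums defining $v(\sum y_s)^p$.
The terms with both indices in $F_s$ contribute at most $v(y_s)^p$. A term
with one index in $F_s$ and the other in $F_t$, $t\neq s$, is at most
$2^{p-1}(v(y_s)^p+v(y_t)^p)$. Each interval is involved in at most two terms
of the second kind.
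\end{pf}

\begin{lem}\label{bidual}
Taking coordinates identifies $J(E)''$ isomorphically with $V(E)$, and $L$
induces an isomorphism of $RJ(E)$ onto $E$.
\end{lem}

\begin{pf}
Let $\phi\in J(E)'$. If $\|\phi-\phi P_k\|$ does not tend to $0$, there are
$\delta>0$ and vectors $y_1,y_2,\ldots$ with successive finite supports such
that $\|y_s\|\leq3$ and $\phi(y_s)\geq\delta$. Lemma \ref{blocks} then gives
$l\delta=O(l^{1/p})$, which is absurd. So the functionals depending on
finitely many coordinates are dense in $J(E)'$.

It follows that an element of $J(E)''$ is determined by its coordinates, which
lie in the spaces $E_i''=E_i$. They form an element of $V(E)$ of no greater
norm, by Goldstine's theorem and the lower semicontinuity of $v$ under
coordinatewise convergence. Conversely, if $x\in V(E)$, any weak$^*$ cluster
point of the bounded sequence $(P_kx)$ has coordinates $x$.

It remains to see that $L$ is onto. Given $y\in E$, choose $k_1<k_2<\ldots$
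and $y_s\in E_{k_s}$ with $\|y-y_s\|\leq2^{-s}$. Put $x_i=0$ for $i<k_1$, and
$x_i=y_s$ for $k_s\leq i<k_{s+1}$. Then $\sum\|x_i-x_{i-1}\|<\infty$, so
$x\in V(E)$, and $Lx=y$.
\end{pf}

We now iterate. Put $M_0=\C$ and $M_1=J$. For $n\geq1$, $M_n$ will be a space
of functions on
\[ \Omega_n=\{(j_1,\ldots,j_n)\in\N^n:j_1\leq\ldots\leq j_n\} \]
in which the finitely supported functions form a dense subspace. Given $M_n$,
let $E_i$ consist of the functions supported on the finite set
$\{j_n\leq i\}$, and put $M_{n+1}=J(M_n)$. An element $x$ of $M_{n+1}$ or of
$V(M_n)$ is regarded as the function
$(j_1,\ldots,j_n,i)\mapsto x_i(j_1,\ldots,j_n)$ on $\Omega_{n+1}$.

Each $M_n$ is an algebra under the pointwise product, and
$\|xy\|\leq\|x\|\,\|y\|$. Indeed, if this holds in $M_n$, then the identity
\[ x_iy_i-x_jy_j=x_i(y_i-y_j)+(x_i-x_j)y_j \]
gives $v(xy)\leq2v(x)v(y)$ in $M_{n+1}$. (The algebra $J$ was studied in
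\cite{AG}.) For $n\geq1$, we let $J$ act symmetrically on $M_n$ through the
first variable:
\[ (a\cdot x)(j_1,\ldots,j_n)=a(j_1)\,x(j_1,\ldots,j_n). \]
For $n=1$ this is the product of $J$, and for $n\geq2$ we have
$(a\cdot x)_i=a\cdot x_i$. By induction, $\|a\cdot x\|\leq\|a\|\,\|x\|$. Also
$u_r\cdot x\to x$, since this holds for finitely supported $x$. On $M_0$ we
let $J$ act as zero.

For a symmetric Banach $J$-bimodule $N$, put
\[ \Ann N=\{\xi\in N:u_r\cdot\xi=0\mbox{ for all }r\}
         =\{\xi\in N:J\cdot\xi=0\}. \]
To compute the annihilators in the duals of $M_n$, we use Dixmier's
decomposition of a third dual.

\begin{lem}\label{binom}
Let $N$ be a Banach bimodule over a Banach algebra, let $k\geq0$, and let
$\nu\in\{1,2\}$. Then the bimodule $N^{(2k+\nu)}$ is isomorphic to the direct
sum, over $0\leq j\leq k$, of $\binom kj$ copies of $(R^jN)^{(\nu)}$.
\end{lem}

\begin{pf}
Restriction to $N$ is a bimodule projection of $N'''$ onto $N'$, with kernel
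$N^\perp\cong(RN)'$. Taking duals repeatedly, we get
\[ N^{(m+2)}\cong N^{(m)}\oplus(RN)^{(m)}\qquad(m\geq1). \]
The lemma follows by induction on $k$, for all $N$ at once, using Pascal's
rule.
\end{pf}

\begin{thm}\label{ann}
For $n\geq1$, $RM_n\cong M_{n-1}$ as $J$-bimodules. Moreover,
\[ \dim\Ann M_n^{(2k+\nu)}=\binom kn\qquad(k\geq0,\ \nu=1,2). \]
\end{thm}

\begin{pf}
By Lemma \ref{bidual}, $M_n''=V(M_{n-1})$ is a space of functions on
$\Omega_n$. The evaluation $\delta$ at $(j_1,\ldots,j_n)$ satisfies
$a\cdot\delta=a(j_1)\delta$. Hence $J$ acts on $M_n''$ by the same pointwise
formula as on $M_n$. For $x\in M_n''$, it follows that $L(a\cdot x)=a\cdot Lx$.
For $n\geq2$ this is because $(a\cdot x)_i=a\cdot x_i$. For $n=1$ both sides
are zero, because $a(i)\to0$. This proves the first assertion. Consequently
$R^jM_n\cong M_{n-j}$ for $j\leq n$, and $R^jM_n=0$ for $j>n$.

Let $l\geq1$. Then $\Ann M_l'=0$, since $u_r\cdot x\to x$ in $M_l$. Also
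$\Ann M_l''=0$, since $u_r\cdot x$ agrees with $x$ on $\{j_1\leq r\}$. On the
other hand, $\Ann M_0'$ and $\Ann M_0''$ are one-dimensional. Now apply Lemma
\ref{binom}.
\end{pf}

Given non-negative integers $\gamma_1,\gamma_2,\ldots$, let $X$ be the
$\ell^2$-sum of $\gamma_n$ copies of $M_n$, $n\geq1$. We call $X$ the
{\em James sum with multiplicities} $(\gamma_n)$, and we allow $X=0$. With
coordinatewise operations, $X$ is a separable commutative Banach algebra and a
symmetric $J$-bimodule, and $a\cdot(xy)=(a\cdot x)y$. It is the closed linear
span of its idempotents, and $u_r\cdot x\to x$ for all $x\in X$. The duals of
an $\ell^2$-sum are the $\ell^2$-sums of the duals, so Theorem \ref{ann} gives
the following.

\begin{cor}\label{sum}
If $X$ is the James sum with multiplicities $(\gamma_n)$, then
\[ \dim\Ann X^{(2k+\nu)}=\sum_{n=1}^k\binom kn\gamma_n
   \qquad(k\geq0,\ \nu=1,2). \]
\end{cor}

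\section{A commutative algebra which is $2n$- but not $(2n+2)$-weakly amenable}

In this section we couple a James sum to a reflexive algebra that carries a
point derivation. The following standard fact will be used several times.

\begin{lem}\label{idem}
If $D$ is a derivation and $e$ is an idempotent which commutes with $De$, then
$De=0$.
\end{lem}

\begin{pf}
We have $De=2e\,De$. Multiplying by $e$ gives $e\,De=0$.
\end{pf}

Let $X$ be a James sum. The algebra $V=J\oplus\C1$ acts on $X$, with $1$
acting as the identity. If $G$ is a Banach algebra which is continuously
contained in $V$ as a subalgebra, we write $G\ltimes X$ for the space
$G\oplus X$ with the product
\[ (f,x)(g,y)=(fg,\ f\cdot y+g\cdot x+xy). \]
This is a commutative Banach algebra which contains $G$ as a closed subalgebra
and $X$ as a closed ideal.

Let $w=(1/j)_{j\geq1}$, and let $B$ be the space of all sequences
\[ f=\lambda1+\mu w+wb,\qquad\lambda,\mu\in\C,\quad b\in\ell^2. \]
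This representation is unique, since $\lambda=\lim f(j)$ and
$\mu=\lim j(f(j)-\lambda)$. We give $B$ the Hilbert norm
$(|\lambda|^2+|\mu|^2+\|b\|_2^2)^{1/2}$. Since $w\in\ell^2$, we have
\begin{equation}\label{prod}
(\mu w+wb)(\mu'w+wb')=w\,[\,w(\mu+b)(\mu'+b')\,]\in w\ell^2.
\end{equation}
Thus $B$ is a unital Banach algebra under the pointwise product. It is
continuously contained in $V$, because $w$ is monotone and
$w\ell^2\subseteq\ell^1$. The finitely supported sequences are dense in the
subspace $w\ell^2$.

On $B\ltimes X$, define $\chi(f,x)=\lambda$ and $d(f,x)=\mu$. Then $\chi$ is a
character, and by (\ref{prod}),
\begin{equation}\label{point}
d(ab)=\chi(a)d(b)+d(a)\chi(b)\qquad(a,b\in B\ltimes X).
\end{equation}

\begin{pr}\label{BX}
Let $X$ be a James sum. Then $A=B\ltimes X$ is unital, separable, commutative
and semisimple. For odd $m$, it is not $m$-weakly amenable. For even $m$,
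\[ H^1(A,A^{(m)})\cong\Ann X^{(m)}. \]
\end{pr}

\begin{pf}
The maps $(f,x)\mapsto f(j)$ and $(f,x)\mapsto f(j_1)+x(j_1,\ldots,j_n)$, the
latter taken on each summand of $X$, are characters which separate the points
of $A$. So $A$ is semisimple. All the bimodules $A^{(m)}$ are symmetric, so
inner derivations into them are zero. By (\ref{point}), $a\mapsto d(a)\chi$ is
a non-zero derivation into $A'$, and $A'$ is a submodule of every odd dual.

Let $m$ be even. Since $B$ is reflexive, $A^{(m)}=B\oplus X^{(m)}$ as
$B$-modules. Let $D:A\to A^{(m)}$ be a derivation. The kernel of $d$ is
$\C1\oplus w\ell^2\oplus X$, and this is the closed span of a set of
idempotents. By Lemma \ref{idem}, $D$ vanishes on it. Hence $Da=d(a)\xi$,
where $\xi=Dw$. As $u_r$ and $u_rw$ lie in $\ker d$,
\[ u_r\xi=D(u_rw)-w\,Du_r=0\qquad(r\geq1). \]
The component of $\xi$ in $B$ is therefore zero, and $\xi\in\Ann X^{(m)}$.

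Conversely, let $\xi\in\Ann X^{(m)}$. If $f\in B$ and $\lim f(j)=0$, then
$f\in J$, and so $f\xi=0$. If $x\in X$, then
$x\xi=\lim_r(xu_r)\xi=\lim_rx(u_r\xi)=0$. Thus $a\xi=\chi(a)\xi$ for all
$a\in A$. By (\ref{point}), $a\mapsto d(a)\xi$ is a derivation, and it sends
$w$ to $\xi$.
\end{pf}

\begin{thm}\label{comm}
For $n\geq1$, the commutative semisimple Banach algebra $A_n=B\ltimes M_n$ is
$m$-weakly amenable if and only if $m\in\{2,4,\ldots,2n\}$. The space $R^nA_n$
is one-dimensional.
\end{thm}

\begin{pf}
By Proposition \ref{BX} and Theorem \ref{ann}, odd $m$ are excluded, and
$H^1(A_n,A_n^{(2k+2)})$ has dimension $\binom kn$. This is zero exactly when
$2k+2\leq2n$. As Banach spaces, $R^nA_n\cong R^nM_n\cong\C$.
\end{pf}

\begin{cor}
There is a commutative semisimple Banach algebra, quasi-reflexive of order $1$
and with Property {\rm (w)}, which is $2$-weakly amenable but not $4$-weakly
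amenable.
\end{cor}

\begin{pf}
Take $A_1$ with $p>2$. As a Banach space, it is the direct sum of a Hilbert
space and $J$. The real space $J(e_i)$ has Property (w) by
\cite[Corollary 4]{Le}. Writing operators as $2\times2$ matrices shows that
the property survives complexification and the addition of a reflexive
summand.
\end{pf}

\noindent{\em Remarks}. (a) The algebras $A_n$ are as close to reflexive as
possible, in the following sense. If $R^nA=0$, then by Lemma \ref{binom}, a
$2n$-weakly amenable algebra $A$ is $m$-weakly amenable for all even $m$.

(b) The first example is easy to write down. Let $B_0=\C w\oplus w\ell^2$. The
map $(f,x)\mapsto(f,f+x)$ identifies $A_1$ with $(B_0\oplus J)^\#$, where the
sum is a direct sum of algebras. Let $\xi\in J^{(4)}$ be the difference
between $1\in V=J''$ and a weak$^*$ cluster point of $(u_r)$ in $J^{(4)}$.
Then $u_r\xi=0$ for all $r$, while $\xi$ takes the value $1$ at $L\in J'''$.
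The non-zero derivation into $A_1^{(4)}$ is $a\mapsto d(a)\xi$.

(c) An Arens regular algebra $A$ is $2$-weakly amenable whenever all
derivations of $A''$ into itself are inner \cite{DGG}. This criterion has no
analogue for the fourth dual. Indeed, $J''=J^\#$ gives
$J^{(2k+2)}=(J^{(2k)})^\#$. So all even duals of $A_1$ are commutative and
semisimple. They are therefore Arens regular, and they have no non-zero
derivations into themselves \cite{SW}. To the best of our recollection, the
criterion is stated for all even duals in \cite[Section 1]{DGG}. The
derivation in (b) shows that it cannot hold in that generality. None of our
theorems depends on it.

\section{Prescribing $H^1(A,A^{(m)})$ for all $m$}

A weakly amenable commutative Banach algebra has no non-zero derivations into
symmetric bimodules \cite{BCD}. To control the odd duals, and to make them
independent of the even ones, we must therefore give up commutativity.

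Let $X$ be a James sum, and put $C=J\ltimes X$. This commutative algebra is
the closed span of its idempotents, and $(u_r)$ is a bounded approximate
identity for it. Consider the closed subalgebra
\[ T=\begin{pmatrix}C^\#&X&C\\0&C^\#&C\\0&0&C^\#\end{pmatrix} \]
of the $3\times3$ matrices over $C^\#$. Write $c\,\ep_{ij}$ for the matrix
with the single entry $c$ in position $(i,j)$, and put $\ep_i=1\,\ep_{ii}$.
Let $\chi_i(t)$ be the scalar part of the $i$th diagonal entry of $t$. Each
$\chi_i$ is a character of $T$.

For $(\sigma,\tau)=(1,2)$ or $(2,1)$, we adjoin to $T$ one more element $z$,
with
\[ tz=\chi_\sigma(t)z,\qquad zt=\chi_\tau(t)z,\qquad z^2=0\qquad(t\in T). \]
The resulting separable unital Banach algebra $T\oplus\C z$ is called $\Ae(X)$
if $(\sigma,\tau)=(1,2)$, and $\Ao(X)$ if $(\sigma,\tau)=(2,1)$. The element
$z$ plays the part which $w$ played in Section 3. The third column of $T$
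serves to rule out derivations arising from multipliers of $X$.

We need a standard normalization.

\begin{lem}\label{normal}
Let $\ep_1,\ep_2,\ep_3$ be orthogonal idempotents with sum $1$ in a unital
Banach algebra $A$, and let $N=A^{(m)}$. Every derivation $A\to N$ differs by
an inner derivation from one which vanishes on each $\ep_i$. The latter maps
$\ep_iA\ep_j$ into $\ep_iN\ep_j$.
\end{lem}

\begin{pf}
Given $D$, let $\eta=\sum_i\ep_i\,D\ep_i$. From
$(D\ep_i)\ep_j=D(\ep_i\ep_j)-\ep_i\,D\ep_j$ we obtain
$\eta\ep_j=\ep_j\,D\ep_j-D\ep_j$. Hence $\ep_j\eta-\eta\ep_j=D\ep_j$, which
proves the first assertion. The second follows from the derivation identity.
\end{pf}

\begin{pr}\label{tri}
Let $X$ be a James sum. If $A=\Ae(X)$ and $m$ is even, or if $A=\Ao(X)$ and
$m$ is odd, then
\[ H^1(A,A^{(m)})\cong\Ann X^{(m)}. \]
In the other two cases, $H^1(A,A^{(m)})=0$.
\end{pr}

\begin{pf}
Call the first two cases {\em matched}, and put $N=A^{(m)}$. As a Banach
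space, $A$ is the direct sum of $\C z$ and the entries of $T$. So $N$ is the
direct sum of their $m$th duals, and
\[ \ep_iN\ep_j=\begin{cases}(\ep_iA\ep_j)^{(m)}&\text{if $m$ is even,}\\
   (\ep_jA\ep_i)^{(m)}&\text{if $m$ is odd.}\end{cases} \]
We regard $X^{(m)}$ as the summand of $N$ coming from the $(1,2)$ entry of
$T$. The component of $N$ in the position of $z$ is then as follows:
\begin{equation}\label{table}
\begin{array}{c|cc}
\ep_\sigma N\ep_\tau&m\text{ even}&m\text{ odd}\\ \hline
\Ae(X)&X^{(m)}\oplus\C z&0\\
\Ao(X)&\C z&X^{(m)}
\end{array}
\end{equation}

Let $T_0$ consist of the matrices in $T$ all of whose entries lie in $C$. Thus
$T$ is spanned by $T_0$ and the $\ep_i$. Let $U_r\in T_0$ be the diagonal
matrix with all three diagonal entries equal to $u_r$. Then $U_r$ is central
in $A$, $U_rz=0$, and $U_rt\to t$ for $t\in T_0$. On $X^{(m)}$, $U_r$ acts from
either side as $u_r$.

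Finally, let $\pi$ be the projection of $A$ onto the $(1,2)$ entry of $T$.
Left and right multiplication by $z$ give zero when composed with $\pi$ in
either order. The same is true of their adjoints, so
\begin{equation}\label{z}
z\xi=\xi z=0\quad(\xi\in X^{(m)}),\qquad
\pi^{(m)}(\eta z-z\eta)=0\quad(\eta\in N).
\end{equation}

\medskip
\noindent{\bf Claim 1}. In the matched cases, if $\xi\in\Ann X^{(m)}$, then
$D_\xi(t+\lambda z)=\lambda\xi$ defines a derivation, which is inner only when
$\xi=0$.
\medskip

For $t\in T_0$ we have $t\xi=\lim_rtU_r\xi=0$, and likewise $\xi t=0$. Since
$\xi\in\ep_\sigma N\ep_\tau$, it follows that $t\xi=\chi_\sigma(t)\xi$ and
$\xi t=\chi_\tau(t)\xi$ for all $t\in T$. Together with the first part of
(\ref{z}), this says that $\xi$ is multiplied by elements of $A$ exactly as
$z$ is. So $D_\xi$ is a derivation. If it is inner, then
$\xi=\pi^{(m)}D_\xi z=0$ by the second part of (\ref{z}).

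\medskip
\noindent{\bf Claim 2}. Every derivation $D:A\to N$ differs by an inner
derivation from one which vanishes on $T$.
\medskip

By Lemma \ref{normal}, we may assume that $D\ep_i=0$ for all $i$. On each
diagonal entry, $D$ is then a derivation from $C^\#$ into the symmetric
bimodule $(C^\#)^{(m)}$. By Lemma \ref{idem}, $D$ vanishes on all diagonal
matrices. In particular, $D(U_ra)=U_r\,Da$ for $a\in A$, and hence
\begin{equation}\label{lim}
Dt=\lim_rU_r\,Dt\qquad(t\in T_0).
\end{equation}

Suppose that $m$ is odd. For $i<j$, the space $\ep_jA\ep_i$ is $0$ or $\C z$,
so $U_r$ annihilates $\ep_iN\ep_j$. By (\ref{lim}), $D$ vanishes on the
entries of $T$ above the diagonal, as required.

Suppose that $m$ is even. For $i=1,2$, write
$D(c\,\ep_{i3})=\theta_i(c)\,\ep_{i3}$, where $\theta_i:C\to C^{(m)}$ is a
bounded $C$-module map. Let $F_i$ be a weak$^*$ cluster point of
$(\theta_i(u_r))$ in $C^{(m)}$. Then
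\[ \theta_i(c)=\lim_r\theta_i(cu_r)=\lim_rc\,\theta_i(u_r)=cF_i
   \qquad(c\in C). \]
The inner derivation given by $\eta=F_1\ep_{11}+F_2\ep_{22}$ vanishes on the
diagonal, and it agrees with $D$ on the entries $(1,3)$ and $(2,3)$.
Subtracting it, we may assume that $D$ vanishes on these two entries as well.

Now let $x\in X$, and write $D(x\,\ep_{12})=\zeta+\lambda z$ with
$\zeta\in X^{(m)}$ and $\lambda\in\C$. The product
$(x\,\ep_{12})(u_r\ep_{23})$ lies in the $(1,3)$ entry, so
\[ 0=D\bigl((x\,\ep_{12})(u_r\ep_{23})\bigr)
    =(\zeta+\lambda z)(u_r\ep_{23})=(u_r\cdot\zeta)\,\ep_{13}. \]
Here $u_r\cdot\zeta$ is viewed in $C^{(m)}$. The map $X^{(m)}\to C^{(m)}$ is
injective, because $X$ is a closed subspace of $C$. Hence $u_r\cdot\zeta=0$,
and so $U_r\,D(x\,\ep_{12})=0$ for all $r$. By (\ref{lim}),
$D(x\,\ep_{12})=0$. This proves Claim 2.

\medskip
Now let $D$ be a derivation which vanishes on $T$. Then
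$Dz\in\ep_\sigma N\ep_\tau$ and $U_r\,Dz=D(U_rz)=0$. By (\ref{table}),
$Dz=\xi+\lambda z$, where $\xi\in\Ann X^{(m)}$, $\xi=0$ in the unmatched
cases, and the term $\lambda z$ occurs only for even $m$.

That term can be removed. For even $m$, let $\eta$ be a weak$^*$ cluster point
in $N$ of $\eta_r=\ep_\sigma(1-U_r)$. Each $\eta_r$ commutes with the $\ep_i$
and satisfies $\eta_rz-z\eta_r=z$. For $t\in T_0$, both $\eta_rt$ and
$t\eta_r$ tend to $0$. So the inner derivation given by $\eta$ vanishes on $T$
and sends $z$ to $z$.

Thus every derivation is inner in the unmatched cases, and differs from some
$D_\xi$ by an inner derivation in the matched cases. Claim 1 completes the
proof.
\end{pf}

\begin{thm}\label{main}
For a sequence $(h_m)_{m\geq1}$ of non-negative integers, the following are
equivalent.\\
{\rm (a)} There is a Banach algebra $A$ with $\dim H^1(A,A^{(m)})=h_m$ for all
$m$.\\
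{\rm (b)} There is a separable unital Banach algebra with this property.\\
{\rm (c)} There are non-negative integers $\alpha_j,\beta_j$ $(j\geq0)$ such
that
\[ h_{2k+1}=\sum_{j=0}^k\binom kj\alpha_j,\qquad
   h_{2k+2}=\sum_{j=0}^k\binom kj\beta_j\qquad(k\geq0). \]
\end{thm}

\begin{pf}
The implication (b)$\Rightarrow$(a) is trivial.

\medskip
\noindent(a)$\Rightarrow$(c). Apply Lemma \ref{binom} to $N=A$, and take
\[ \alpha_j=\dim H^1(A,(R^jA)'),\qquad\beta_j=\dim H^1(A,(R^jA)''). \]
These are finite, since $\alpha_j\leq h_{2j+1}$ and $\beta_j\leq h_{2j+2}$.

\medskip
\noindent(c)$\Rightarrow$(b). The numbers $\dim H^1(A,A^{(m)})$ are additive
over finite direct sums of unital algebras. Indeed, the identity of each
summand is central, so by Lemma \ref{idem} a derivation kills it, and
therefore maps that summand into its own $m$th dual.

Let $X$ and $Y$ be the James sums with multiplicities $(\alpha_n)_{n\geq1}$ and
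$(\beta_n)_{n\geq1}$. By Proposition \ref{tri} and Corollary \ref{sum}, the
algebra $\Ao(X)\oplus\Ae(Y)$ accounts for all the terms in (c) with $j\geq1$.
Two reflexive algebras will supply the terms with $j=0$.

The first is $B$. By Proposition \ref{BX} with $X=0$, we have
$H^1(B,B^{(m)})=0$ for even $m$. For odd $m$, $B^{(m)}=B'$. As in the proof of
that proposition, a derivation $D:B\to B'$ has the form $d(\cdot)\phi$, where
$u_r\phi=0$ for all $r$. So $\phi$ vanishes on $w\ell^2$. Also
$2w\phi=D(w^2)=0$, so $\phi(w)=0$. Hence $\phi$ is a multiple of $\chi$, and
$\dim H^1(B,B')=1$.

The second is the six-dimensional algebra $F$ spanned by orthogonal
idempotents $\ep_1,\ep_2,\ep_3$ with sum $1$ and by elements
$z_{ij}=\ep_iz_{ij}\ep_j$, $1\leq i<j\leq3$, where any product of two of the
$z_{ij}$ is zero. Normalize derivations by Lemma \ref{normal}. Those into $F'$
are then zero, since $\ep_jF\ep_i=0$ for $i<j$. Those into $F$ multiply the
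three $z_{ij}$ by arbitrary scalars. The inner ones among them are given by
linear combinations of the $\ep_i$, and form a two-dimensional space. So
$\dim H^1(F,F^{(m)})$ is $0$ for odd $m$ and $1$ for even $m$.

The direct sum of $\Ao(X)$, $\Ae(Y)$, $\alpha_0$ copies of $B$ and $\beta_0$
copies of $F$ is the required algebra.
\end{pf}

\begin{cor}\label{sets}
Let $S\subseteq\N$. There is a Banach algebra which is $m$-weakly amenable
exactly for $m\in S$ if and only if, for all $m\geq1$, $m+2\in S$ implies
$m\in S$. The algebra may be taken separable and unital. In particular, for
every $m\geq1$, there is an $m$-weakly amenable Banach algebra which is not
$(m+2)$-weakly amenable.
\end{cor}

\begin{pf}
The condition is necessary because $A^{(m)}$ is a direct summand of the
bimodule $A^{(m+2)}$. Suppose that it holds, and let $a$ and $b$ be the numbers
of odd and of even integers in $S$. Put $\alpha_a=1$ if $a$ is finite and
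$\beta_b=1$ if $b$ is finite, and let all other $\alpha_j$ and $\beta_j$ be
zero. In Theorem \ref{main}, we then have $h_{2k+1}=0$ exactly when $k<a$, and
$h_{2k+2}=0$ exactly when $k<b$.
\end{pf}

\noindent{\em Remark}. For a commutative algebra, the result of \cite{BCD}
quoted at the start of this section shows that $S$ is either $\N$ or an
initial segment of the even integers. All of these sets occur. The algebra
$\C$ gives $\N$, the algebra $\C[z]/(z^2)$ gives the empty set, $A_n$ gives
$\{2,4,\ldots,2n\}$, and $B$ gives the set of all even integers.

\end{document}
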